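# Bond-space operator determines the non-phononic spectrum of a model glass in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low-frequency vibrations of glasses are mixtures of phonons and quasilocalized modes (QLMs). Giannini, Richard, Manning and Lerner found that in small computer glasses the QLMs appear as a tail $P(\lambda)\sim\lambda^{-7/2}$ in the spectrum of a bond-force-response operator. It has remained open whether this tail counts vibrational modes of a macroscopic sample, where every QLM lies in the phonon continuum. Here we prove that it does whenever QLMs, of any dipolar shape, contribute independently to the static response. We also construct a translation-invariant anharmonic solid whose exact ground state has this property at every disorder strength. In three dimensions it obeys $P(\lambda)\simeq B\lambda^{-7/2}$, and its number of modes below frequency $\omega$ is $A_{\rm D}\omega^3/3+(A_{\rm w}+A_{\rm g})\omega^5/5+o(\omega^5)$ per cell, with explicit coefficients. The non-phononic one is $A_{\rm g}=2Bm^{5/2}$, where $m$ is an effective mass read off from the bond-space eigenvectors.

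## I. Introduction

Besides sound waves, glasses support soft excitations with a disordered core and an algebraically decaying elastic field. The density of these QLMs is observed to follow $A_{\rm g}\omega^4$ [1,2]. The exponent has been explained for single anharmonic oscillators [3,4], and is studied in models of interacting oscillators [5–7].

In large samples QLMs hybridize with phonons. They are therefore usually counted in systems too small to contain the relevant phonons [1], selected by participation ratio [8], or located by minimizing nonlinear cost functions [9]. Giannini *et al.* [10] proposed a linear alternative, based on the bond-force-response operator $\mathcal A$ of Ref. [11]. They argued that its large eigenvalues scale as $\lambda\sim\omega^{-2}$, so that $P(\lambda)\sim A_{\rm g}\lambda^{-7/2}$. They supported this with simulations of a few thousand particles. Their argument assumes the $\omega^4$ law, and it treats QLMs as eigenvectors of the Hessian, which hybridization prevents in large systems.

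Three dimensions pose a further difficulty, because phonons also produce an $\omega^4$ correction to Debye's law [12]. Lerner and Bouchbinder [13] recently added such a term, $A_{\rm w}\omega^4$, to the $A_{\rm g}\omega^4$ measured in small samples. They found numerically that the sum describes large glasses. We know of no proof of this additivity for a solid with gapless QLMs.

Here we prove additivity for statically independent QLMs, and show that $\mathcal A$ supplies the non-phononic term with its exact coefficient. We take the thermodynamic limit first, and we make no expansion in the strength of disorder. For an explicit anharmonic solid the results follow from the potential energy alone. They include the cumulative law

$$\mathcal C(\omega)=\tfrac13A_{\rm D}\omega^3+\tfrac15(A_{\rm w}+A_{\rm g})\,\omega^5+o(\omega^5).\tag{1}$$

The mechanism is related to the resonance of a heavy impurity [14], and the individual terms can be anticipated from single-site scattering theory [15]. Heavy-tailed disorder has been analyzed in chains [16], and there are rigorous weak-disorder results for the Anderson model [17,18]. The new step is to control the collective effect of infinitely many resonances, to an accuracy finer than their own number.

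Section II introduces the model glass. Section III defines $\mathcal A$ and the class of solids we treat. Section IV states and proves the spectral results, and Sec. V discusses their scope. Two appendices contain the estimates used in the proof.

## II. Model glass

Consider a periodic hypercubic lattice of $N=L^d$ cells, with $d\ge3$. The displacement component $u_i$ has unit mass and lives on the cell faces normal to axis $i$. Strains are formed by centered differences on this staggered grid [19], so that

$$\hat\epsilon_{ij}=\tfrac{\mathrm i}{2}(p_i\hat u_j+p_j\hat u_i),\qquad p_i=2\sin(q_i/2).$$

The box length along axis 1 is free and unloaded, which adds a uniform term to $\epsilon_{11}$. Writing $\theta_x=\sum_i\epsilon_{ii}$ for the dilatation of cell $x$, we take

$$U=G\sum_{x,i,j}\epsilon_{ij}^2+\sum_x\left[V_x(\theta_x)-G\theta_x^2\right],\qquad V_x(\theta)=\tfrac14\theta^4+\tfrac12b_x\theta^2-h_x\theta.\tag{2}$$

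This is an elastic solid with shear modulus $G>0$ and a random nonlinear equation of state. The pairs $(b_x,h_x)$ are independent, with a common density $w(b,h)$ that is continuous and positive at the origin. A positive fraction of the cells is then bistable.

Let $\hat u_{\rm T}$ be the part of $\hat u$ orthogonal to $p$. Parseval's identity turns Eq. (2) into

$$U=\tfrac G2\sum_q|p|^2|\hat u_{\rm T}|^2+\sum_xV_x(\theta_x).\tag{3}$$

The longitudinal displacements and the box length are in one-to-one linear correspondence with the $N$ variables $\theta_x$. In the ground state, therefore, $\hat u_{\rm T}=0$ and each $\theta_x$ minimizes $V_x$. This is a lattice version of the Bitter–Crum theorem that centers of dilatation do not interact, which also underlies Hill's solution for composites of uniform shear modulus [20].

The local compliance $\lambda_x=1/V_x''(\theta_x)$ can be found by the argument of Refs. [3,4]. At a stationary point $\theta$ with curvature $k$,

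$$V(\theta+a)-V(\theta)=a^2\left[(a/2+\theta)^2+k/2-\theta^2\right].$$

This point is the unique global minimum exactly when $k>2\theta^2$, and the minimum is unique for $h\ne0$. The map $(k,\theta)\mapsto(b,h)=(k-3\theta^2,\,k\theta-2\theta^3)$ has Jacobian $k$. Hence the $\lambda_x$ are independent, with density

$$\lambda^{-3}\int_{2\theta^2<1/\lambda}w\!\left(\lambda^{-1}-3\theta^2,\ \theta\lambda^{-1}-2\theta^3\right)d\theta\simeq B\lambda^{-7/2},\qquad B=\sqrt2\,w(0,0).\tag{4}$$

Their mean $\bar\lambda$ and variance $\sigma^2$ are finite.

## III. Bond-force-response operator

### A. Definitions and formalism

Let $\mathcal S$ map displacements to bond variables. These are bond extensions in a spring lattice, and the components $\epsilon_{ij}$ in the model glass. Let $\mathcal M$ be the Hessian, with uniform translations removed. Define

$$\mathcal A=\mathcal S\mathcal M^{-1}\mathcal S^T,\qquad \mathcal K=\mathcal S^T\mathcal S.$$

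We denote by $\mathcal N(\lambda)$ the mean number of eigenvalues of $\mathcal A$ above $\lambda$, and by $\mathcal C(\omega)$ the mean number of frequencies below $\omega$. Both are taken per cell as $L\to\infty$. All our estimates hold for the upper and the lower limit alike.

### B. Independent quasilocalized modes

Reference [10] splits $\mathcal A$ into a regular part and a sum over QLMs. We make this picture precise as follows. A solid on a lattice in $d\ge3$ has *independent QLMs* if

$$\mathcal M^{-1}=\mathcal G_0+\sum_s\lambda_s\,u_su_s^T,\tag{5}$$

where $\mathcal G_0\ge0$ and $\mathcal S$ are deterministic and translation invariant, and two conditions hold. The label $s=(x,j)$ refers to a cell $x$ and one of finitely many shapes $j$. The field $u_s$ is the translate of a fixed field with Fourier transform $\hat u_j(q)$.

**(a) Statistics.** The $\lambda_s>0$ are independent. Their laws depend only on $j$ and satisfy $\Pr(\lambda_s>\lambda)\simeq C_j\lambda^{-\beta}$, with $C_j>0$ and $2<\beta<3$. Their variances are denoted by $\sigma_j^2$.

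**(b) Elasticity.** Put $\bar{\mathcal M}=(\mathbb E\,\mathcal M^{-1})^{-1}$ and $t=|q|$. For $q\neq0$, the symbols $t^{-2}\mathcal K(q)$, $t^{-2}\bar{\mathcal M}(q)$ and $t\hat u_j(q)$ are continuous and bounded. The first two are uniformly positive definite. The last two have bounded derivatives along rays near the origin.

Condition (b) says that the average medium is an ordinary elastic solid and that the modes are dipolar. We set $f_s=\mathcal Su_s$ and normalize $|f_s|=1$ in infinite volume. The *effective mass* is $m_j=|u_s|^2$, again in infinite volume. It is finite because $d\ge3$.

For example, let $\mathcal G_0$ be the Green function of a stable Bravais lattice of springs, and let the $u_s$ be its responses to force dipoles on bonds. Condition (b) then holds, so shear modes of several orientations are covered. In that example Eq. (5) is postulated, and $\mathcal M$ need not have finite range.

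### C. $\mathcal A$ in the model glass

For the model glass, Eq. (5) is a consequence of the local energy (2). The longitudinal displacement equals $\sum_x\theta_xu_x$, where $u_x$ has symbol $-\mathrm ip/|p|^2$. By Eq. (3), a small force $F$ changes $\theta_x$ by $\lambda_x\,u_x\cdot F$. This gives Eq. (5) with a single shape and

$$\mathcal G_0=\frac{1-pp^T/|p|^2}{G|p|^2},\qquad m=\int\frac{d^dq}{(2\pi)^d}\frac1{|p|^2}.\tag{6}$$

Here the box relaxes with the particles. Clamping it changes $\mathcal M$ by rank one, and so changes any eigenvalue count by at most one.

The operator $\mathcal K$ equals $|p|^2$ on longitudinal waves and $|p|^2/2$ on transverse waves. Conditions (a) and (b) thus hold, with $\beta=5/2$ and $C=2B/5$.

In this model $\mathcal A$ can be diagonalized. It equals $1/(2G)$ on transverse strains, which are orthogonal to every $f_x$, and $f_x\cdot f_y=\delta_{xy}-1/N$. In the infinite lattice, therefore,

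$$\mathcal Af_x=\lambda_xf_x.$$

The field $u_x$ is the gradient of the lattice Green function. It decays as $r^{1-d}$, and its strain $f_x$ decays as $r^{-d}$.

At finite $L$, Cauchy interlacing shows that the number of eigenvalues above any $\lambda>1/(2G)$ differs from $\#\{x:\lambda_x>\lambda\}$ by at most one. So Eq. (4) is the exact limiting $P(\lambda)$ in this range, and its size independence holds up to one eigenvalue per sample.

## IV. Spectral properties of the bond operator

Write $n_-(H)$ for the number of negative eigenvalues of a symmetric matrix $H$. It is unchanged by congruence, and it is additive between an invertible diagonal block and its Schur complement [21]. We also use, for symmetric $E$, $\zeta>0$ and $\ell=2,4$,

$$n_-(H+\zeta)-\zeta^{-\ell}\operatorname{tr}E^\ell\le n_-(H+E)\le n_-(H-\zeta)+\zeta^{-\ell}\operatorname{tr}E^\ell.\tag{7}$$

This holds because $E$ is the sum of a matrix of norm at most $\zeta$ and a matrix of rank at most $\zeta^{-\ell}\operatorname{tr}E^\ell$.

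We abbreviate $\langle E\rangle=\limsup_LN^{-1}\mathbb E\operatorname{tr}E$ and $[E]^2=\langle E^TE\rangle$.

Given small $z,\delta>0$, call $s$ *soft* if $z\lambda_s>\delta$. Let $\Gamma$ be the set of soft labels, let $\iota$ embed $\mathbb R^\Gamma$ in the space of all labels, and put $\tau=\operatorname{diag}\big(1/(z\lambda_s)\big)_{s\in\Gamma}$. A label is soft with probability at most $n_\Gamma=O(z^\beta)$.

Below, $o(\cdot)$ refers to $z\to0$ with the auxiliary parameters $\delta,\kappa,\zeta$ fixed. Constants $c$ do not depend on these parameters.

### A. Eigenvalue distribution of $\mathcal A$

**Theorem 1.** *For independent QLMs, $\mathcal N(\lambda)\simeq\lambda^{-\beta}\sum_jC_j$ as $\lambda\to\infty$.*

*Proof.* Put $z=1/\lambda$, and let $\Psi$ have columns $f_s$. By (b), both $\Psi$ and $\mathcal S\mathcal G_0\mathcal S^T$ are bounded. Thus $z\mathcal A$ differs from $\Psi\iota\tau^{-1}\iota^T\Psi^T$ by at most $c(z+\delta)$ in norm.

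The latter matrix has $n_-(a\tau-\iota^T\Psi^T\Psi\iota)$ eigenvalues above $a>0$. The diagonal of $\Psi^T\Psi$ tends to 1. By independence, the off-diagonal part $E$ of $\iota^T\Psi^T\Psi\iota$ satisfies $[E]^2\le cn_\Gamma^2=o(z^\beta)$.

By Eq. (7), up to $o(z^\beta)$, $\mathcal N(\lambda)$ lies between the two sums

$$\sum_j\Pr\big(z\lambda_{x,j}>1\pm c(z+\delta+\zeta)\big).$$

Let $z\to0$, and then $\delta,\zeta\to0$. ∎

### B. Low-frequency spectrum of the Hessian

Let $\Phi$ have columns $\phi_s=\bar{\mathcal M}^{1/2}u_s$. By (b), $\Phi$ is bounded. Define $\mathcal C_{\rm ph}(\omega)$ as the number per cell of eigenvalues below $\omega^2$ of the translation-invariant operator

$$\bar{\mathcal M}-\omega^4\sum_sm_j\sigma_j^2\,\phi_s\phi_s^T.\tag{8}$$

This operator describes plane waves with a softened dispersion. It depends on the disorder only through means and variances.

**Theorem 2.** *For independent QLMs, as $\omega\to0$,*

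$$\mathcal C(\omega)=\mathcal C_{\rm ph}(\omega)+\sum_jC_j\,(m_j\omega^2)^\beta+o\big(\omega^{d+2}+\omega^{2\beta}\big).\tag{9}$$

For a single shape, the middle term is asymptotic to $\mathcal N\big(1/(m\omega^2)\big)$. Each large eigenvalue of $\mathcal A$ thus adds one vibrational mode, at $\omega^2=1/(m\lambda)$.

*Proof.* Put $z=\omega^2$, $\rho=z^{d/2-1}$ and $\nu=z^2\rho+z^\beta$. Fix small $\zeta,\delta>0$ and a large $\kappa$.

*Step 1: separating the soft modes.* Congruence with $\bar{\mathcal M}^{1/2}$ gives

$$n_-(\mathcal M-z)=n_-(1-z\mathcal M^{-1})=n_-\big(\bar{\mathcal M}-z-\Phi\,z(\lambda-\mathbb E\lambda)\,\Phi^T\big),$$

where $\lambda=\operatorname{diag}(\lambda_s)$. Decompose

$$z(\lambda-\mathbb E\lambda)=v+\iota\tau^{-1}\iota^T-\Delta.$$

Here $v_s$ is $z\lambda_s\mathbf 1_{s\notin\Gamma}$ minus its mean, and $\Delta_s=\mathbb E[z\lambda_s\mathbf 1_{s\in\Gamma}]=O(z^\beta)=o(z^2)$. The $v_s$ are independent and centered. Integrating the tail in (a) gives

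$$\mathbb Ev_s^2=\sigma_j^2z^2(1+o(1)),\qquad \mathbb Ev_s^4\le c\,\delta^{4-\beta}z^\beta.\tag{10}$$

Since $\tau>0$, the desired count equals $n_-$ of

$$\begin{pmatrix}\bar{\mathcal M}-z-\Phi(v-\Delta)\Phi^T&\Phi\iota\\ \iota^T\Phi^T&\tau\end{pmatrix}.$$

*Step 2: separating the resonant phonons.* Call $q$ *resonant* if $\bar{\mathcal M}(q)$ has an eigenvalue within $\kappa z^2$ of $z$. Let $Q$ project onto these wave vectors. On the remaining wave vectors, put $J=\operatorname{sign}(\bar{\mathcal M}-z)$. Define

$$X=|\bar{\mathcal M}-z|^{-1/2}(1-Q)\Phi,\qquad Y=Q\Phi/z,\qquad T=Q(\bar{\mathcal M}-z)/z^2.$$

Rescale the nonresonant waves by $|\bar{\mathcal M}-z|^{-1/2}$ and the resonant waves by $1/z$. The matrix becomes

$$\begin{pmatrix}J-XvX^T&-XvY^T&X\iota\\-YvX^T&T-YvY^T&Y\iota\\ \iota^TX^T&\iota^TY^T&\tau\end{pmatrix},\tag{11}$$

plus a term containing $\Delta$. That term has norm $o(1)$, because $\|X\|,\|Y\|\le c/z$.

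Appendix B shows that

$$\langle(XvX^T)^4\rangle\le c(\delta^{4-\beta}+\kappa^{-1})\nu+o(\nu),\qquad [YvY^T]^2+[Y\iota]^2=o(\nu).\tag{12}$$

We delete the term containing $\Delta$ and the terms $XvX^T$, $YvY^T$, $Y\iota$ and $\iota^TY^T$. By Eq. (7), the price is a total shift $\eta=\pm\zeta$ of the matrix, and an error per cell of at most

$$c\,\zeta^{-4}(\delta^{4-\beta}+\kappa^{-1})\nu+o(\nu).\tag{13}$$

The two signs of $\eta$ give a lower and an upper bound.

*Step 3: eliminating the nonresonant waves.* The first block is now the deterministic, invertible matrix $J+\eta$. With $R=X^T(J+\eta)^{-1}X$, its Schur complement is

$$\begin{pmatrix}T+\eta-YvRvY^T&YvR\iota\\ \iota^TRvY^T&\tau+\eta-\iota^TR\iota\end{pmatrix}.\tag{14}$$

Let $R_{\rm d}$ be the diagonal part of $R$, and put $\Sigma=\mathbb E[vRv]=R_{\rm d}\,\mathbb Ev^2$. Appendix A gives $R_{ss}\to m_j/(1+\eta)$, and Appendix B gives

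$$[Y(vRv-\Sigma)Y^T]^2+[YvR\iota]^2+[\iota^T(R-R_{\rm d})\iota]^2=o(\nu).\tag{15}$$

Apply Eq. (7) again. Up to the error (13), $\mathcal C(\omega)$ lies between the two values, for $\eta=\pm\zeta$, of the mean per cell of

$$n_-(J)+n_-(T+2\eta-Y\Sigma Y^T)+n_-(\tau+2\eta-\iota^TR_{\rm d}\iota).\tag{16}$$

*Step 4: counting.* The operator $2\eta z^2-\Phi\Sigma\Phi^T$ is translation invariant and has norm at most $cz^2$. For $\kappa>c$, adding it to $\bar{\mathcal M}-z$ changes the sign of no eigenvalue at a nonresonant wave vector. The first two terms of (16) therefore sum to

$$n_-(\bar{\mathcal M}-z+2\eta z^2-\Phi\Sigma\Phi^T).$$

By Eq. (10), this operator is within $(c\zeta+o(1))z^2$ in norm of the operator (8) minus $z$. By Eq. (A1) below, its count differs from $\mathcal C_{\rm ph}(\omega)$ by at most $(c\zeta+o(1))z^2\rho$.

The last term of (16) counts the soft labels with $z\lambda_s(R_{ss}-2\eta)>1$. For small $\delta$, every label obeying this inequality is soft. The mean per cell is thus

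$$\big(1+O(\zeta)+o(1)\big)\sum_jC_j(m_jz)^\beta.$$

Altogether, the remainder in Eq. (9), divided by $\nu$, has upper limit at most $c\zeta+c\zeta^{-4}(\delta^{4-\beta}+\kappa^{-1})$ in absolute value. Let $\delta\to0$ and $\kappa\to\infty$, and then $\zeta\to0$. ∎

### C. Eigenvectors of $\mathcal A$ and their connection to QLMs

In the model glass the $f_s$ are exact eigenvectors of $\mathcal A$ in infinite volume. In general they are approximate ones, since

$$(\mathcal A-\lambda_s|f_s|^2)f_s=\mathcal S\mathcal G_0\mathcal S^Tf_s+\sum_{s'\ne s}\lambda_{s'}(f_{s'}\cdot f_s)f_{s'}.$$

The right side is independent of $\lambda_s$. Its mean square is bounded, because $\Psi$ is bounded and the compliances have finite variance. The relative residual is therefore $O(1/\lambda_s)$.

The associated displacement $u_s$ is generally not an eigenvector of $\mathcal M$. It nevertheless has a sharp frequency.

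**Theorem 3.** *Fix $\lambda_s$ and put $\Omega^2=1/(\lambda_s|u_s|^2)$. Let $\mu$ be the spectral measure of $\mathcal M/\Omega^2$ in the state $u_s/|u_s|$. Averaging over the other compliances, as $L\to\infty$,*

$$\mathbb E\int\frac{(\xi-1)^2}{(\xi+\frac12)(\xi+2)}\,d\mu(\xi)\le c\,\Omega.\tag{17}$$

*Proof.* Write $\mathcal M^{-1}=\mathcal G'+\lambda_su_su_s^T$, and put

$$\gamma(z)=|u_s|^{-2}\,u_s\cdot(1+z\mathcal G')^{-1}u_s\le1.$$

The Sherman–Morrison formula gives, for $a>0$,

$$\int\frac{\xi}{\xi+a}\,d\mu=\frac{\gamma(a\Omega^2)}{1+a\gamma(a\Omega^2)}.$$

For $a=2$ this is at most $\frac13$. For $a=\frac12$ it is at least $\frac23-[1-\gamma(\Omega^2/2)]$. The integrand in (17) equals

$$1-3\left[\frac{\xi}{\xi+\frac12}-\frac{\xi}{\xi+2}\right],$$

so its integral is at most $3[1-\gamma(\Omega^2/2)]$.

Matrix inversion is convex and decreasing, and $\mathbb E\mathcal G'\le\bar{\mathcal M}^{-1}$. With (b), this yields

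$$1-\mathbb E\gamma(z)\le\frac{u_s\cdot z(\bar{\mathcal M}+z)^{-1}u_s}{|u_s|^2}\le c\int\frac{z\,d^dq}{t^2(t^2+z)}\le c\sqrt z.\qquad∎$$

Thus, as $\Omega\to0$, all but a vanishing part of the weight of a bond mode lies in any fixed relative window around $\Omega$.

### D. Results: prefactors in the model glass

Let $\mathcal C_0(E)$ be the fraction of the Brillouin zone with $|p|^2<E$. In the model glass, $\bar{\mathcal M}$ equals $G|p|^2$ on transverse waves and $|p|^2/\bar\lambda$ on longitudinal waves. The operator $\Phi\Phi^T$ is the longitudinal projector divided by $\bar\lambda$. Hence

$$\mathcal C_{\rm ph}(\omega)=(d-1)\,\mathcal C_0(\omega^2/G)+\mathcal C_0(\bar\lambda\omega^2+m\sigma^2\omega^4).$$

For $d=3$, changing variables with $d^3q=(1+|p|^2/8+O(|p|^4))\,d^3p$ gives

$$\mathcal C_0(E)=\frac{E^{3/2}}{6\pi^2}+\frac{E^{5/2}}{80\pi^2}+O(E^{7/2}).$$

Substitution in Theorem 2 proves the following.

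**Corollary.** *For every $G>0$ and every density $w$ allowed in Sec. II, the three-dimensional ground state obeys $P(\lambda)\simeq B\lambda^{-7/2}$ and Eq. (1), with*

$$A_{\rm D}=\frac{\bar\lambda^{3/2}+2G^{-3/2}}{2\pi^2},\qquad A_{\rm w}=\frac{\bar\lambda^{5/2}+2G^{-5/2}}{16\pi^2}+\frac{5m\sigma^2\bar\lambda^{1/2}}{4\pi^2},\qquad A_{\rm g}=2Bm^{5/2}.\tag{18}$$

*Here $B=\sqrt2\,w(0,0)$, and $m=0.2527\ldots$ is the Watson integral [22] in Eq. (6). For $d\ge4$, $\mathcal C(\omega)$ is the Debye term plus $A_{\rm g}\omega^5/5+o(\omega^5)$, with the same formula for $A_{\rm g}$.*

Since $A_{\rm w}>0$, subtracting the Debye term in three dimensions always overestimates $A_{\rm g}$ in this model. The tail of $\mathcal A$ has no such acoustic contamination.

## V. Summary, discussion and outlook

For independent QLMs, we have shown that the tail of the bond operator counts vibrational modes of the infinite solid. Their number adds to that of the phonons, and each soft bond mode is a narrow resonance at a known frequency. For the energy (2), this derives the $\lambda^{-7/2}$ law of Ref. [10] and the cumulative form of the additive law of Ref. [13], without assuming either.

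The results also sharpen the relation between prefactors. For $\beta=5/2$ and several shapes, put $B=\frac52\sum_jC_j$. Theorems 1 and 2 give

$$A_{\rm g}=2B\,\frac{\sum_jC_j\,m_j^{5/2}}{\sum_jC_j}.\tag{19}$$

Reference [10] compared ratios of $B$ with ratios of $A_{\rm g}$ across annealing protocols. By Eq. (19), such a comparison is exact only if the mean of $m^{5/2}$ is independent of preparation. This holds in our model, but it need not hold when annealing changes the core size. The mass is readily available: it is $|D|^2/|\mathcal SD|^2$ for the displacement $D=\mathcal M^{-1}\mathcal S^Tf$ generated by an eigenvector $f$.

The proof has limits. Equation (5) retains the coupling of QLMs to phonons, and their dynamical coupling to one another. It excludes the correlations that static interactions create between their compliances. We derived it from a local energy only for dilatational modes in the ground state, and we have not established it for quenched particle glasses. Our Hessian results concern cumulative counts in $d\ge3$. Testing Eq. (19) in computer glasses, and extending Theorem 2 to correlated compliances, are natural next steps.

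## Appendix A: Phonon integrals

All quantities here are limits as $L\to\infty$, so that sums over wave vectors become integrals.

Let $\mathcal M'$ be either $\bar{\mathcal M}$ or the operator (8). If $\mathcal M'(q)$ has an eigenvalue in $[z/2,2z]$, then $t$ is of order $\sqrt z$. In this range, (b) gives

$$\partial_t\mathcal M'=2t\,(t^{-2}\bar{\mathcal M})+O(t^2)+O(z^2)\ge c\sqrt z.$$

By the min-max principle, each ordered eigenvalue increases along rays at least at this rate. Integrating in polar coordinates, we obtain for every interval $I\subset[z/2,2z]$

$$\big|\{q:\mathcal M'(q)\text{ has an eigenvalue in }I\}\big|\le c\rho|I|.\tag{A1}$$

The resonant wave vectors therefore have measure at most $c\kappa z^2\rho$. As $Y^TY$ is positive semidefinite,

$$|(Y^TY)_{ss'}|\le y:=c\kappa\rho.\tag{A2}$$

Next, $R_{ss}$ is the integral over nonresonant $q$ of

$$\hat u_j^\dagger\,\bar{\mathcal M}\,|\bar{\mathcal M}-z|^{-1}(J+\eta)^{-1}\,\hat u_j.$$

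Split it according to the eigenvalues $e$ of $\bar{\mathcal M}(q)$. Those in $[z/2,2z]$ contribute at most $c\rho\ln(1/z)\to0$, by (A1). The others obey $|e-z|\ge(e+z)/3$, so their contribution is dominated by the integrable function $c|\hat u_j|^2$. Dominated convergence gives $R_{ss}\to m_j/(1+\eta)$.

The same argument applies to $W=X^TX$ and gives $W_{ss}\to m_j$. In particular, all entries of the positive semidefinite matrix $W$ are bounded.

Parseval's identity and the same splitting give

$$\sum_{s'}\big(R_{ss'}^2+W_{ss'}^2\big)\le\frac{c\rho}{\kappa z^2}+c\int\frac{d^dq}{(t^2+z)^2}\le r:=c\Big(\frac{\rho}{\kappa z^2}+z^{-1/2}\Big).\tag{A3}$$

Because $d\ge3$ and $2<\beta<3$, these bounds satisfy

$$y\to0,\quad z^2y=O(\nu),\quad z^2yr\to0,\quad n_\Gamma r\to0,\quad z^4r\le c\nu/\kappa+o(\nu).\tag{A4}$$

## Appendix B: Moment estimates

A product of the centered, independent variables $v_s$ has zero mean if any label occurs only once. Therefore

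$$\mathbb E\operatorname{tr}(vW)^4=\sum_s\mathbb Ev_s^4\,W_{ss}^4+\sum_{s\ne s'}\mathbb Ev_s^2\,\mathbb Ev_{s'}^2\big(2W_{ss}W_{s's'}W_{ss'}^2+W_{ss'}^4\big).$$

Since $\operatorname{tr}(XvX^T)^4=\operatorname{tr}(vW)^4$, Eqs. (10) and (A3) give

$$\langle(XvX^T)^4\rangle\le c(\delta^{4-\beta}z^\beta+z^4r).$$

Similarly, $[YvY^T]^2\le cz^2y^2$ and $[Y\iota]^2\le cn_\Gamma y$. With (A4), these bounds prove Eq. (12).

For Eq. (15), put $R_{\rm o}=R-R_{\rm d}$. Two distinct labels are both soft with probability at most $n_\Gamma^2$, so

$$[\iota^TR_{\rm o}\iota]^2\le cn_\Gamma^2r.$$

Given that $s$ is soft, $v_s$ is a constant of order $z$, while the other $v_{s'}$ remain independent and centered. Evaluating the squared norm of column $s$ of $YvR$ under this condition gives

$$[YvR\iota]^2\le cn_\Gamma\,yz^2(1+r).$$

The matrix $vR_{\rm d}v-\Sigma$ is diagonal, with independent centered entries. Hence

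$$[Y(vR_{\rm d}v-\Sigma)Y^T]^2\le cz^\beta y^2.$$

Finally, only two pairings survive in

$$\mathbb E\operatorname{tr}(YvR_{\rm o}vY^T)^2=\sum_{s\ne s'}\mathbb Ev_s^2\,\mathbb Ev_{s'}^2\,R_{ss'}^2\big[(Y^TY)_{ss}(Y^TY)_{s's'}+(Y^TY)_{ss'}^2\big],$$

so $[YvR_{\rm o}vY^T]^2\le cz^4y^2r$.

By (A4), and since $n_\Gamma=O(\nu)$, each of the last four bounds is $o(\nu)$. This proves Eq. (15).
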